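\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\noindent\textit{Proof.}}{\hfill$\square$\medskip}
\begin{document}

\title{Quantum free energy differences to all orders in $\hbar$ from temperature-independent classical trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a classical potential whose nonequilibrium work gives quantum free energy differences to any prescribed order in $\hbar$. The potential is explicit, local and bounded below, needs no additional degrees of freedom, and does not depend on temperature. It differs from the physical potential by $O(\hbar^{2-\varepsilon})$, and we prove that $\varepsilon$ cannot be set to zero. Polynomial potentials and trapped Lennard-Jones systems are covered. For anharmonic crystals the error per site is bounded independently of the size of the system. We also show that, for nondegenerate protocols and bounded initial energy, the two-measurement statistics of quantum work agree to any order with those of a classical Hamiltonian process.
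\end{abstract}

\maketitle

\section{Introduction}

The Jarzynski equality \cite{jar} expresses an equilibrium free energy difference through the work done along driven trajectories. It remains true for quantum systems if work is defined by two energy measurements \cite{tpm}, but its evaluation then requires quantum dynamics. Gelin and Kosov \cite{GK} showed that classical trajectories suffice up to an error $O(\hbar^4)$, provided that the first Wigner-Kirkwood correction \cite{WK} is added to the potential. Their potentials, trajectories and work all depend on temperature. They attributed this to quantum interference and concluded that semiclassical work cannot be a function of the phase space variables and time alone. They also noted that the corrected Boltzmann factor can diverge, and that steep repulsions may invalidate the expansion.

More accurate classical descriptions are known, and they too depend on temperature. This is so for higher Wigner-Kirkwood terms \cite{FOW}, for variational effective potentials \cite{FK} and their recent successors \cite{SAK,Shen}, and for the pseudo-work of Brodier, Mallick and Ozorio de Almeida \cite{BMO}. It is also so for the path integral work relation \cite{zon}, which becomes exact with infinitely many auxiliary coordinates. As for the distribution of quantum work, Jarzynski, Quan and Rahav \cite{JQR} identified its classical limit. Fei, Quan and Liu \cite{FQL} expanded its characteristic function in $\hbar^2$ and computed the first correction, as signed, temperature-dependent weights on classical trajectories.

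In this paper we remove the temperature dependence and raise the accuracy to arbitrary order, with proven error bounds. Theorem \ref{main} does this with Newtonian dynamics. Theorem \ref{nogo} shows that the conclusion of Ref. \cite{GK} is correct if the change of the Hamiltonian must be uniformly $O(\hbar^2)$, so that the exponent in Theorem \ref{main} is optimal. Theorem \ref{crystal} gives uniformity in the system size, and Theorem \ref{work} treats the whole work distribution. We know of no earlier temperature-independent construction for general potentials, even at order $\hbar^2$.

Particles are distinguishable and masses are scaled to one. The inverse temperature $\beta$ lies in an arbitrary compact subset of $(0,\infty)$, which affects constants but none of the constructions. The positive constants $C,c$ may change from line to line and do not depend on $\hbar$, which is assumed small. We put
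\[
L=\ln^2(1/\hbar),
\]
so that $e^{-cL}=O(\hbar^\infty)$, while $L^C\le\hbar^{-\delta}$ eventually for every $\delta>0$. A function is called \emph{moderate} if it and each of its derivatives are $O(L^C)$, where $C$ may depend on the derivative. Integers $K,k\ge1$ and a number $\varepsilon\in(0,1)$ are fixed arbitrarily.

\section{Wigner-Kirkwood expansion and a change of variables}

Consider $N$ degrees of freedom with the Hamiltonian
\begin{equation}
H_t(p,q)=\tfrac12p^2+U_t(q),\qquad q\in Q,\quad 0\le t\le\tau,
\end{equation}
where $Q\subset\mathbb R^N$ is open. Let $\hat H_t$ be its quantum counterpart, with Dirichlet conditions, and write
\[
Z_t={\rm Tr}\,e^{-\beta\hat H_t},\qquad Z^{\rm cl}[h]=(2\pi\hbar)^{-N}\int e^{-\beta h}\,dp\,dq .
\]
We call $U$ \emph{admissible} if it is smooth, $U\ge1$, the sets $\{U\le E\}\subset Q\times[0,\tau]$ are compact, and two further conditions hold:
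\begin{itemize}
\item[(A)] $|q|$ and each derivative of $U$ in $(q,t)$ are bounded by $CU^C$;
\item[(B)] for some $m$, $\sum_{1\le|\mu|\le m}|\partial_q^\mu U|\ge cU^{-C}$.
\end{itemize}

Both conditions are automatic if $Q$ is semialgebraic and $U$ is a ratio of polynomials whose denominator does not vanish on $Q\times[0,\tau]$. Indeed, the numerators of the $\partial_q^\mu U$, $|\mu|\ge1$, generate a finitely generated ideal. Since $U_t$ is not constant, the sum in (B) has no zero for large $m$. Moreover, the maximum of a continuous semialgebraic function over $\{U\le E\}$ grows at most polynomially in $E$ \cite{BCR}. Up to an additive constant, this covers confining polynomials, including the example of Ref. \cite{GK}, and Lennard-Jones particles in a polynomial trap.

We first record the Wigner-Kirkwood expansion with a remainder that allows singular repulsions. Fix a smooth function $0\le\theta\le1$ with $\theta(x)=1$ for $x\le1$ and $\theta(x)=0$ for $x\ge2$. Let $\xi_s$, $0\le s\le1$, be a standard Brownian bridge in $\mathbb R^N$, and define
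\begin{equation}
w_j=\frac{\beta^je^{\beta U}}{(2j)!}\,\mathbb E\left[\partial_\lambda^{2j}\exp\Big(-\beta\int_0^1U(q+\lambda\xi_s)\,ds\Big)\Big|_{\lambda=0}\right].
\end{equation}
This is a polynomial in $\beta$ and in the derivatives of $U$ at $q$, and it vanishes at $\beta=0$. For instance, $w_1=-\beta^2\nabla^2U/12+\beta^3|\nabla U|^2/24$.

\begin{lemma}\label{WKlem}
For admissible $U$, uniformly in $t$,
\begin{equation}
(2\pi\beta\hbar^2)^{N/2}Z_t=\int_Q\Big[1+\theta(U/L)\sum_{j=1}^K\hbar^{2j}w_j\Big]e^{-\beta U}dq+O(\hbar^K).\label{WKeq}
\end{equation}
\end{lemma}

\begin{pf}
Set $U=\infty$ outside $Q$. By the Feynman-Kac formula \cite{Simon}, the left side equals
\begin{equation}
\int dq\;\mathbb E\exp\Big(-\beta\int_0^1U(q+\hbar\sqrt\beta\,\xi_s)\,ds\Big).\label{FKeq}
\end{equation}
For each fixed $\xi$, Jensen's inequality bounds the $q$ integral by $\int e^{-\beta U}dq$, which is finite by (A). We may therefore assume $\sup|\xi|\le\hbar^{-1/2}$, with error $O(e^{-c/\hbar})$. The paths then have diameter $O(\hbar^{1/2})$. By (A), for $E\le2L$ the $L^{-C}$-neighborhood of $\{U\le E\}$ lies in $\{U\le E+1\}$, where $U$ is moderate.

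Split the integral with the weights $\theta(U/L)$ and $1-\theta(U/L)$. In the second part $U\ge L-1$ along the whole path, so this part is at most $e^{-\beta(L-1)/2}\int e^{-\beta U/2}dq=O(\hbar^\infty)$. The first part extends over a volume $O(L^C)$. There we expand in $\lambda=\hbar\sqrt\beta$ through order $2K+1$, with remainder $O(\hbar^{2K+2}L^C)$. The restriction on $\xi$ can now be dropped, and the odd terms vanish.
\end{pf}

The task is to remove the powers of $\beta$ from the bracket in Eq. (\ref{WKeq}). The formal identity $\beta\langle f\rangle=\langle{\rm div}(f\nabla U/|\nabla U|^2)\rangle$ for canonical averages, which underlies the configurational temperature \cite{Rugh}, suggests adding
\[
\frac{\hbar^2}{24}\,{\rm div}\,\frac{(\nabla^2U)\,\nabla U}{|\nabla U|^2}
\]
to the potential. This fails at critical points. For $U=q^2/2$ it gives $-\hbar^2/(24q^2)$, and the partition function diverges.

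The oscillator also shows the remedy. Take instead
\begin{equation}
\delta(q)=\frac{\hbar^2}{24}\frac{d}{dq}\frac{1-\zeta(q/r)}{q},\qquad\zeta(x)=(1-2x^2)e^{-x^2}.
\end{equation}
This function is smooth and bounded. Since $\zeta$ is even and has zero integral, $\langle\delta\rangle=\beta\hbar^2/24+O(\hbar^2r^3)$, while $\langle\delta^2\rangle=O(\hbar^4r^{-3})$. For $r=\hbar^{1/3}$ the partition function is thus multiplied by the correct factor $1-\beta^2\hbar^2/24+O(\hbar^3)$ at every temperature. The division by $|\nabla U|^2$ only has to be accurate after integration against smooth functions.

The next lemma carries this out in general. It uses two known devices: local polynomial projections that cancel moments, as in Ref. \cite{Stein}, and Moser's flow \cite{Moser}.

Let $x\in\mathbb R^d$, let $y$ denote finitely many parameters, and let $\Phi(x,y)$ have one or two real components. Put $\omega=\nabla\Phi_1$ or $\omega=\nabla\Phi_1\wedge\nabla\Phi_2$, respectively, with gradients taken in $x$. Let $\Sigma$ be a compact set of points $(x,y)$ with $|x|\le L^C$. Assume that $\Phi$ is moderate on the $L^{-C}$-neighborhood of $\Sigma$, and that for some fixed $m$
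\begin{equation}
\sum_{|\mu|\le m}|\partial_x^\mu\omega|\ge L^{-C}\quad\text{on }\Sigma.\label{type}
\end{equation}
Finally, let $c_\gamma(x,y)$, $1\le|\gamma|\le\ell$, be real functions supported in $\Sigma$, with $\hbar^{-2}c_\gamma$ moderate.

\begin{lemma}\label{change}
There is a diffeomorphism $\Psi$ of the variable $x$, smooth in $y$ and equal to the identity outside $\Sigma$, such that $\|\Phi\circ\Psi-\Phi\|_{C^k}=O(\hbar^{2-\varepsilon})$ in the variables $(x,y)$. For every $y$ and every smooth $F$,
\begin{equation}
\Big|\int\Big[F(\Phi\circ\Psi)-F(\Phi)-\sum_\gamma c_\gamma\,(\partial^\gamma F)(\Phi)\Big]dx\Big|\le C\hbar^K\|F\|.\label{absorb}
\end{equation}
Here $\|F\|$ is the supremum of a fixed finite number of derivatives of $F$ over the range of $\Phi(\cdot,y)$. The constants depend only on $K,k,\varepsilon$, the dimensions, $\ell$, and the bounds assumed above.
\end{lemma}

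\begin{pf}
Put $D=|\omega|^2$ and
\[
\kappa=2(2\ell-1)(m+1),\qquad\alpha=\frac{\varepsilon}{2\kappa(k+\ell+1)},\qquad r=\hbar^\alpha .
\]
Choose an integer $M$ with $\alpha(M+1-\kappa)\ge K$. This order of choices works because $\kappa$ does not depend on $M$.

\emph{Step 1: a weak reciprocal of $D^{2\ell-1}$.} Take a smooth $\chi\ge0$ supported in $(-1,1)^d$ with $\sum_{\nu\in\mathbb Z^d}\chi(u-\nu)=1$. The cell $\nu$ consists of the points $x=r(\nu+u)$, $u\in[-1,1]^d$. Fix $y$ and consider the cells that meet $\Sigma$. On each of them define a polynomial $P_\nu(u)$ of degree at most $M$ by the linear equations
\begin{equation}
\int\chi\,\big(D^{2\ell-1}P_\nu-1\big)P\,du=0\quad\text{for all polynomials $P$ of degree}\le M.\label{galerkin}
\end{equation}

To bound the matrix of this system, normalize $\int\chi P^2du=1$. Taylor expansion at a point of $\Sigma$ in the cell gives $\omega=T(u)+O(L^Cr^{m+1})$, where $T$ is a polynomial of degree at most $m$. By Eq. (\ref{type}), $\|T\|\ge r^mL^{-C}$ in any fixed norm. A product of nonzero polynomials is nonzero, so compactness of the unit spheres gives $\int\chi|T|^2P^2du\ge c\|T\|^2$. For small $\hbar$ it follows that $\int\chi DP^2du\ge r^{2m+2}$. Jensen's inequality then yields
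\[
\int\chi D^{2\ell-1}P^2du\ge r^\kappa .
\]
Thus $P_\nu$ exists, is unique, and is $O(r^{-\kappa})$. Define, near $\Sigma$,
\begin{equation}
g(x,y)=\sum_\nu(\chi P_\nu)(x/r-\nu).
\end{equation}
An $x$ derivative costs a factor $r^{-1}$. A $y$ derivative of the inverse matrix costs at most $L^Cr^{-\kappa}$. Hence $g$ is smooth, and its derivatives of order $j$ are $O(L^Cr^{-\kappa(j+1)})$ on $\Sigma$.

Let $\psi$ be smooth and supported in $\Sigma$. By Eq. (\ref{galerkin}) we may subtract its Taylor polynomial of degree $M$ in each cell. The cells have total volume $O(L^C)$, so
\begin{equation}
\Big|\int(gD^{2\ell-1}-1)\psi\,dx\Big|\le L^Cr^{M+1-\kappa}\|\psi(\cdot,y)\|_{C^{M+1}}.\label{weak}
\end{equation}
Taking $\psi=c_\gamma(\partial^\gamma F)(\Phi)$, we see that $c_\gamma$ may be replaced by $c_\gamma gD^{2\ell-1}$ in Eq. (\ref{absorb}).

\emph{Step 2: integration by parts.} The matrix $\Gamma_{ij}=\nabla\Phi_i\cdot\nabla\Phi_j$ has determinant $D$. The vector fields $X_i=\sum_j({\rm adj}\,\Gamma)_{ij}\nabla\Phi_j$, regarded as derivations, therefore satisfy $X_i[F(\Phi)]=D\,(\partial_iF)(\Phi)$. For any function $f$ and integer $j\ge1$,
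\[
\big(DX_i-j(X_iD)\big)[D^jf]=D^{j+1}X_if .
\]
By induction on $|\gamma|$,
\[
D^{2|\gamma|-1}(\partial^\gamma F)(\Phi)=A_\gamma X_{i(\gamma)}[F(\Phi)],
\]
where $A_\gamma$ is a product of $|\gamma|-1$ of the first order operators just displayed. Its coefficients are moderate. Let $A_\gamma^*$ be its formal adjoint, and set
\begin{equation}
J=\sum_\gamma A_\gamma^*\big[c_\gamma gD^{2\ell-2|\gamma|}\big]\,X_{i(\gamma)},\qquad\rho=-{\rm div}\,J .\label{current}
\end{equation}
The vector field $J$ is supported in $\Sigma$, and
\begin{equation}
\sum_\gamma\int c_\gamma gD^{2\ell-1}(\partial^\gamma F)(\Phi)\,dx=\int\rho\,F(\Phi)\,dx.\label{parts}
\end{equation}
Both $J$ and $\rho$ have $C^k$ norm $O(\hbar^2L^Cr^{-\kappa(k+\ell+1)})=O(\hbar^{2-\varepsilon/2}L^C)$. In particular $|\rho|<1/2$.

\emph{Step 3: the flow.} Define $\Psi=\Psi_1$ by
\begin{equation}
\partial_\lambda\Psi_\lambda=v_\lambda\circ\Psi_\lambda,\qquad v_\lambda=\frac{J}{1+\lambda\rho},\qquad\Psi_0={\rm id}.\label{flow}
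\end{equation}
The density $1+\lambda\rho$ solves the continuity equation for $v_\lambda$. Hence $\Psi$ carries $dx$ into $(1+\rho)dx$, and $\int[F(\Phi\circ\Psi)-F(\Phi)]dx$ equals the right side of Eq. (\ref{parts}) exactly. This proves Eq. (\ref{absorb}). The field $v_\lambda$, and hence $\Psi_\lambda-{\rm id}$, is $O(\hbar^{2-\varepsilon/2}L^C)$ in $C^k$. The bound on $\Phi\circ\Psi-\Phi=\int_0^1(v_\lambda\cdot\nabla\Phi)\circ\Psi_\lambda\,d\lambda$ follows.
\end{pf}

The construction is local. The value $\Psi(x)$ depends only on $\Phi$ and $c_\gamma$ at the same $y$ and within a distance $O(r)$ of $x$.

\section{Quantum free energy changes along classical trajectories}

The two lemmas show that the quantum correction can be absorbed by evaluating the physical potential at slightly displaced positions.

\begin{theorem}\label{main}
Let $U$ be admissible. There is a smooth potential $V_t=U_t\circ\Psi_t$, independent of $\beta$, with $\|V-U\|_{C^k(Q\times[0,\tau])}=O(\hbar^{2-\varepsilon})$, such that $H_t^V=p^2/2+V_t(q)$ satisfies
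\begin{equation}
\ln Z^{\rm cl}[H^V_t]=\ln Z_t+O(\hbar^K)\label{equal}
\end{equation}
uniformly in $t$. The canonical average of $H_t^V$ equals the quantum mean energy up to $O(\hbar^K)$.
\end{theorem}

\begin{pf}
Write the correction in Eq. (\ref{WKeq}) as
\[
\theta(U/L)\sum_{j=1}^K\hbar^{2j}w_j=\sum_{l=1}^{3K}c_l(q,t)(-\beta)^l .
\]
Apply Lemma \ref{change} with $x=q$, $y=t$, $\Phi=U$ and $\Sigma=\{U\le2L\}$. Its hypotheses follow from (A) and (B), and none of its data involves $\beta$. For $F(u)=e^{-\beta u}$ the norm $\|F\|$ is bounded, since $U\ge1$. Thus the right side of Eq. (\ref{WKeq}) is $\int e^{-\beta V}dq+O(\hbar^K)$. This integral is bounded below, which gives Eq. (\ref{equal}).

For the energy, carry out the construction with $2K$ in place of $K$. The difference of the two logarithms is then $O(\hbar^{2K})$. Its second derivative in $\beta$ is a difference of energy variances. These are bounded, because the energies are positive and both ratios $Z(\beta/2)/Z(\beta)$ are bounded. A difference quotient with step $\hbar^K$ shows that the first derivative is $O(\hbar^K)$.
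\end{pf}

Now integrate Newton's equations $\ddot q=-\nabla V_t(q)$ and define the work by
\begin{equation}
W=\int_0^\tau(\partial_tV_t)(q_t)\,dt=H_\tau^V(p_\tau,q_\tau)-H_0^V(p_0,q_0).\label{W}
\end{equation}
As in every Hamiltonian work relation, trajectories must exist on $[0,\tau]$ in both time directions. Since $V-U$ is bounded in $C^1$, Gronwall's inequality guarantees this if $|\partial_tU|\le CU$. It also does so if $0\le\partial_tU\le U/t$, as in the example of Ref. \cite{GK}. Average over initial points with the canonical distribution of $H_0^V$. Liouville's theorem, used as in Ref. \cite{jar}, and Eq. (\ref{equal}) give
\begin{equation}
\big\langle e^{-\beta W}\big\rangle_0=\frac{Z^{\rm cl}[H^V_\tau]}{Z^{\rm cl}[H^V_0]}=\frac{Z_\tau}{Z_0}\,\big[1+O(\hbar^K)\big].\label{JE}
\end{equation}

In Eq. (\ref{JE}) neither the trajectories nor the work depend on temperature. One set of trajectories therefore serves for different temperatures, after reweighting the initial points. The potential $V_t$ has the same minimum as $U_t$, so the Boltzmann factor is bounded at every order. For $k\ge2$ the changes in the forces and the Hessian also tend to zero with $\hbar$. No spectral information is needed to compute $V$, only Eqs. (\ref{galerkin}), (\ref{current}) and (\ref{flow}). Letting $K$, $k$ and $1/\varepsilon$ grow sufficiently slowly as $\hbar\to0$ gives a single family $V$ with error $O(\hbar^\infty)$.

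The loss of $\varepsilon$ is unavoidable, even at leading order and even if momentum-dependent corrections are allowed.

\begin{theorem}\label{nogo}
Let $U$ be admissible and fix $t$. There are no measurable functions $\delta_\hbar(p,q)$, independent of $\beta$, such that $\sup|\delta_\hbar|=O(\hbar^2)$ and $Z^{\rm cl}[H_t+\delta_\hbar]/Z_t=1+o(\hbar^2)$ for all $\beta$ in an open interval.
\end{theorem}

\begin{pf}
Let $\langle\cdot\rangle_\beta$ be the canonical average for $H_t$, and put $I(\beta)=\beta^2\langle|\nabla U|^2\rangle_\beta$. Lemma \ref{WKlem} and an integration by parts give
\[
Z_t/Z^{\rm cl}[H_t]=1-\hbar^2\beta I(\beta)/24+o(\hbar^2).
\]
Suppose that $\delta_\hbar$ exists, and let $\delta_*\in L^\infty$ be a weak-$*$ limit point of $\delta_\hbar/\hbar^2$. Then $\langle\delta_*\rangle_\beta=I(\beta)/24$ on the interval. Both sides are analytic, so this holds for all $\beta>0$, and $I$ is bounded.

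The function $\psi_\beta\propto e^{-\beta U/2}$, normalized in $L^2$, has $\int|\nabla\psi_\beta|^2=I(\beta)/4$. As $\beta\to\infty$ it concentrates on the compact set where $U$ is minimal. By Rellich's theorem a subsequence converges in $L^2$ to a function of norm one supported on that set. The set thus has positive measure. But all derivatives of a smooth function vanish almost everywhere on a level set, which contradicts (B).
\end{pf}

\section{Uniformity in the size of the system}

The constants in Theorem \ref{main} depend on $N$. We now remove this dependence for anharmonic crystals. Let the sites $i=1,\dots,N$ form a graph of bounded degree, let $B_i$ be the ball of fixed radius $R$ around $i$, and take
\begin{equation}
U_t(q)=\sum_i\big[a_i(t)q_i^{2n}+u_i(q,t)\big],\qquad a_i(t)\ge a_0>0.\label{lattice}
\end{equation}
Here $u_i$ is a polynomial of degree less than $2n$ in the $q_j$ with $j\in B_i$. All coefficients and their time derivatives are bounded uniformly in $i$ and $N$. The lattice $\phi^4$ model in any dimension is an example.

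\begin{theorem}\label{crystal}
For the potential (\ref{lattice}) there is a smooth potential $V_t$, independent of $\beta$, with
\begin{equation}
\big|\ln Z^{\rm cl}[H_t^V]-\ln Z_t\big|\le CN\hbar^K\qquad(\hbar\le\hbar_0).
\end{equation}
The difference $V-U$ is a sum of terms of bounded range, at most one per site, each $O(\hbar^{2-\varepsilon})$ in $C^k$. The range, $\hbar_0$ and all constants are independent of $N$.
\end{theorem}

The work (\ref{W}) thus gives the quantum free energy difference per site up to $O(\hbar^K)$. No decay of correlations is assumed, so this holds at phase transitions too.

\medskip
\begin{pf}
We use Eq. (\ref{FKeq}), and regard a classical configuration integral as the same expression with constant paths. The radius $R$ may be enlarged by an amount that depends on $K$. Define the truncations
\[
\sigma(x)=\int_0^x\theta(|x'|/L)\,dx',\qquad\tilde v(x)=2n\int_0^x\sigma(x')^{2n-1}dx'.
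\]
They equal $x$ and $x^{2n}$ for $|x|\le L$.

\emph{Step 1: large displacements.} Consider any potential $\mathcal U=\sum_i[a_iv(q_i)+f_i(q)]$, where $v(x)$ is $x^{2n}$ or $\tilde v(x)$, the term $f_i$ depends only on the sites in $B_i$, and
\[
|f_i|\le CL^{2n-1}+CL^{-1}\sum_{j\in B_i}v(q_j).
\]
The potential (\ref{lattice}) has this form. Suppose $|q_j|\le L$ outside a set $A$ of sites, and let $q^A$ be obtained by setting the coordinates in $A$ to zero. Then
\begin{equation}
\mathcal U(q)-\mathcal U(q^A)=\big[1+O(L^{-1})\big]\sum_{i\in A}a_iv(q_i)+O(L^{2n-1}|A|).\label{large}
\end{equation}

Call the path of a site large if it leaves $[-L,L]$. As in Lemma \ref{WKlem}, the integral of $\exp(-c\int_0^1v\,ds)$ over the large paths of one site is $O(e^{-cL^{2n}}+e^{-c/\hbar})$. The paths that stay in $[-1,1]$ have measure at least $c$. Fix small paths outside $A$, and use Eq. (\ref{large}) to compare large paths in $A$ with paths confined to $[-1,1]$. We find that the configurations whose set of large paths is $A$ weigh at most $\eta^{|A|}$ times those with no large path, where
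\[
\eta=e^{CL^{2n-1}}\big(e^{-cL^{2n}}+e^{-c/\hbar}\big)=O(\hbar^\infty).
\]
Summing over $A$ gives the factor $(1+\eta)^N$. Hence two potentials of this form that agree on $[-L,L]^N$ have the same $\ln Z$ up to $O(N\hbar^\infty)$, and likewise the same $\ln Z^{\rm cl}$. This is a simple version of the superstability argument \cite{Ruelle}.

In particular, we may replace $U$ by $\tilde U=\sum_i[a_i\tilde v(q_i)+u_i(\sigma(q),t)]$, with $\sigma$ applied to each coordinate. Every summand of $\tilde U$ has a moderate gradient on the whole space.

\emph{Step 2: a local exponent.} We use the connected form of the Wigner-Kirkwood expansion \cite{FOW}. Write the heat kernel for $\tilde U$ as the free kernel times $e^{-S(q,q',\beta)}$. The Bloch equation becomes
\begin{equation}
\partial_\beta S+\beta^{-1}(q-q')\cdot\nabla S=\tilde U+\tfrac12\hbar^2\big(\nabla^2S-|\nabla S|^2\big),\label{bloch}
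\end{equation}
with derivatives taken in $q$. The operator on the left is inverted by $\mathcal Tf=\beta\int_0^1f(q'+s(q-q'),q',s\beta)\,ds$. Define
\[
S_0=\mathcal T\tilde U,\qquad S_{j+1}=\tfrac12\mathcal T\Big[\nabla^2S_j-\sum_{l=0}^j\nabla S_l\cdot\nabla S_{j-l}\Big].
\]
Two terms have a nonzero product of gradients only if they share a coordinate. By induction, each $S_j$ with $j\ge1$ is a sum over sites of terms of bounded range. Each term is a polynomial in $\beta$ with moderate coefficients and no constant term.

The sum $S^{(K)}=\sum_{j\le K}\hbar^{2j}S_j$ vanishes at $\beta=0$ and solves Eq. (\ref{bloch}) with $\tilde U$ replaced by $\tilde U+\mathcal R$. The residual obeys $|\mathcal R|\le CN\hbar^K$ for all $q,q'$ and bounded $\beta$. By It\^o's formula along the bridge from $q$ to $q'$, $e^{-S^{(K)}}$ is the Feynman-Kac average for $\tilde U+\mathcal R$. Therefore $|S-S^{(K)}|\le CN\hbar^K$. Setting $q'=q$, we obtain
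\begin{equation}
(2\pi\beta\hbar^2)^{N/2}Z_t=e^{O(N\hbar^K)}\int\exp\Big(-\beta\tilde U-\sum_is_i\Big)dq .\label{local}
\end{equation}
Here $s_i$ depends on the sites in $B_i$, and $\hbar^{-2}s_i$ is a polynomial in $\beta$ with moderate coefficients and no constant term.

\emph{Step 3: factorization.} Choose a maximal set of marked sites with mutual distances greater than $2R$. Assign each site $i$ to a nearest marked site $b$, which lies within distance $2R$. Let $U_b$, $s^b$ and $I_b$ be, respectively, the sum of the terms of Eq. (\ref{lattice}), the sum of the $s_i$, and the union of the $B_i$, over the sites assigned to $b$. If $B_i$ contains a marked site, that site is the unique nearest one. So $b$ is the only marked site in $I_b$.

Put $\theta_b=\prod_{j\in I_b}\theta(|q_j|/L)$. By Step 1, the exponent in Eq. (\ref{local}) may be replaced by $-\sum_b(\beta U_b+\theta_bs^b)$. When the unmarked coordinates are fixed, the integral is then a product of one-dimensional integrals over the $q_b$. Expanding the exponential gives
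\[
e^{-\theta_bs^b}=1+\sum_{l=1}^\ell c_l(-\beta)^l+O(\hbar^K),
\]
where $\ell$ depends only on $K$. The functions $\hbar^{-2}c_l$ are moderate and supported in $\Sigma=\{|q_j|\le2L\text{ for }j\in I_b\}$.

Apply Lemma \ref{change}, with $K+1$ in place of $K$, to $x=q_b$ and $\Phi=U_b$. The parameters are $t$ and the other coordinates in $I_b$. Condition (\ref{type}) holds because $\partial_x^{2n}U_b=(2n)!\,a_b$. Take $F(u)=\exp[-\beta(u-\min_xU_b)]$, for which $\|F\|\le C$. If the other coordinates are bounded by $2L$, the minimum is attained at $|x|\le CL$, and so $\int F(U_b)dx\ge L^{-C}$. Consequently
\[
\int e^{-\beta U_b-\theta_bs^b}dq_b=\big[1+O(\hbar^K)\big]\int e^{-\beta U_b\circ\Psi_b}dq_b .
\]
For all other values of the parameters, $\theta_b=0$ and $\Psi_b={\rm id}$, and the two integrals coincide. Multiplying over $b$ and integrating over the unmarked coordinates proves the theorem with $V=\sum_bU_b\circ\Psi_b$.
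\end{pf}

Only one-dimensional versions of Eqs. (\ref{galerkin}) and (\ref{flow}) occur here. At fixed $\hbar$ and order, the cost of evaluating $V$ is linear in $N$.

\section{A classical realization of quantum work}

Equation (\ref{JE}) fixes the exponential averages of $W$, but says nothing about the rest of the quantum work distribution. Lemma \ref{change} reproduces that distribution as well, when applied to the pair of initial and final energies.

In this section $N$ is fixed and $Q=\mathbb R^N$. We assume that, for some $s>0$, $U\ge c(1+|q|)^s$, and that $U$ and all its derivatives in $(q,t)$ are $O((1+|q|)^s)$. Let $\hat G$ be the quantum propagator over $[0,\tau]$. Let $E_i,|i\rangle$ and $E'_j,|j'\rangle$ be the eigenvalues and eigenvectors of $\hat H_0$ and $\hat H_\tau$. In the two-measurement scheme the work $E_j'-E_i$ occurs with conditional probability $|\langle j'|\hat G|i\rangle|^2$.

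Let $\varphi_t$ be the classical flow of $H_t$ on the points $z=(p,q)$, and put
\[
a=H_0,\qquad b=H_\tau\circ\varphi_\tau .
\]
We call the protocol \emph{nondegenerate} if $\nabla a\wedge\nabla b$ has no zero of infinite order. For real-analytic $U$ this means only that it does not vanish identically. If in addition $\partial_tU|_{t=0}$ is not constant, the condition holds for short durations, because $b-a=\tau\,\partial_tU|_{t=0}+O(\tau^2)$. By analyticity it then fails at most for isolated durations.

\begin{theorem}\label{work}
For a nondegenerate protocol and any $E_*$, there is a smooth classical Hamiltonian $H'_t(z)$ with the following properties. The difference $H'-H$ has compact support and is $O(\hbar^{2-\varepsilon})$ in $C^k$. If $W'(z)$ is the work along the trajectory of $H'$ starting at $z$, then
\begin{equation}
(2\pi\hbar)^N\sum_{i,j}|\langle j'|\hat G|i\rangle|^2F(E_i,E_j')=\int F\big(H_0',H_0'+W'\big)\,dz+O(\hbar^K)\label{joint}
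\end{equation}
for every bounded smooth $F(E,E')$ that vanishes for $E>E_*$. The Hamiltonian $H'$ does not depend on $F$.
\end{theorem}

\begin{pf}
We use two standard expansions, each valid to any order. First, for $f\in C_c^\infty$ the Weyl symbol of $f(\hat H_t)$ has the expansion
\[
f(H_t)+\sum_{j\ge2}\hbar^j\sum_{l=1}^{2j}d_{jl}\,f^{(l)}(H_t)
\]
in the Schwartz class, with $d_{jl}$ real polynomials in the derivatives of $H_t$ \cite{HR}. Second, by Egorov's theorem \cite{BR}, for a compactly supported symbol $h$ the operator $\hat G^\dagger\hat h\hat G$ has an expansion with symbol $(h+\sum_{j\ge2}\hbar^j\mathcal D_jh)\circ\varphi_\tau$. The $\mathcal D_j$ are real differential operators without a term of order zero, obtained by solving the Moyal equation order by order. All these symbols have compact support, so the growth of $U$ plays no role, and Duhamel's formula bounds the remainder in trace norm.

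The trace of a product is $(2\pi\hbar)^{-N}$ times the integral of the product of the symbols. For $F=f_1(E)f_2(E')$ with $f_1,f_2\in C_c^\infty$, the left side of Eq. (\ref{joint}) is $(2\pi\hbar)^N{\rm Tr}[f_1(\hat H_0)\hat G^\dagger f_2(\hat H_\tau)\hat G]$. It therefore equals
\begin{equation}
\int\Big[F(a,b)+\sum_{1\le|\gamma|\le\ell}c_\gamma(z)\,(\partial^\gamma F)(a,b)\Big]dz+O(\hbar^K).\label{two}
\end{equation}
The $c_\gamma$ do not depend on $F$. They are polynomials in $\hbar$, divisible by $\hbar^2$, with smooth real coefficients. For fixed supports, the uniform boundedness principle bounds the remainder in terms of finitely many derivatives of $f_1$ and $f_2$. A Fourier series then extends Eq. (\ref{two}) to all $F\in C_c^\infty(\mathbb R^2)$.

To remove the restriction on $E'$, take $f_1\ge0$ equal to one on $[0,E_*]$. Take $0\le f_2\le1$ equal to one near all values of $b$ on the support of $f_1(a)$. The expansions of $\hat Gf_1(\hat H_0)\hat G^\dagger$ and $1-f_2(\hat H_\tau)$ have disjoint supports, so the trace of their product is $O(\hbar^\infty)$. Transition probabilities are nonnegative, so we may replace $F$ by $Ff_2(E')$. Thus Eq. (\ref{two}) holds for every $F$ in the theorem.

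For such $F$ the $c_\gamma$ may be cut off smoothly outside the compact set $\{a\le E_*\}$. Nondegeneracy and compactness give Eq. (\ref{type}) for $\Phi=(a,b)$. Apply Lemma \ref{change} with $x=z$ and with $k+1$ in place of $k$. It turns Eq. (\ref{two}) into $\int F(a',b')\,dz+O(\hbar^K)$, where $a'=a\circ\Psi$ and $b'=b\circ\Psi$.

It remains to find a Hamiltonian process with initial energy $a'$ and final energy $b'$. Put
\[
e_t=H_t\circ\varphi_t+(1-t/\tau)(a'-a)+(t/\tau)(b'-b).
\]
Let $\psi_t$ be the Hamiltonian flow of $-e_t$, and define $H'_t=e_t\circ\psi_t$. Recall that if $h_t$ generates a flow $\psi_t$, then $-h_t\circ\psi_t$ generates $\psi_t^{-1}$ \cite{Pol}. Thus $H_t'$ generates $\psi_t^{-1}$, and the energy along its trajectory from $z$ is $e_t(z)$. In particular $H_0'=a'$ and $W'=b'-a'$, which proves Eq. (\ref{joint}).

By the same rule, $-H_t\circ\varphi_t$ generates $\varphi_t^{-1}$. The function $-e_t$ differs from this generator by a term with fixed compact support that is $O(\hbar^{2-\varepsilon})$ in $C^{k+1}$. Hence $\psi_t$ exists on $[0,\tau]$, equals $\varphi_t^{-1}$ outside a fixed compact set, and differs from it by $O(\hbar^{2-\varepsilon})$ in $C^k$. The bound on $H'-H$ follows.
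\end{pf}

Taking $F=f(E)e^{iu(E'-E)}$ shows that $H'$ reproduces the characteristic function of quantum work for every initial state proportional to $f(\hat H_0)$, with $f$ smooth and zero above $E_*$. This includes the canonical states at all temperatures, cut off at an arbitrarily high fixed energy. The corrections that enter Ref. \cite{FQL} as signed weights are here produced by deterministic trajectories with ordinary probabilities.

There is no conflict with the nonexistence of a work operator \cite{tpm}. The function $F$ is fixed as $\hbar\to0$, so individual levels and the interference fringes of Ref. \cite{JQR} are not resolved. Also, unlike $V-U$, the correction $H'-H$ depends on the momenta and on the whole protocol.

\section{Conclusions}

Quantum free energy differences follow, to any order in $\hbar$, from the ordinary work (\ref{W}) done on a Newtonian system with the original degrees of freedom. Temperature need not enter the potential or the work. The price is a correction of size $\hbar^{2-\varepsilon}$, and Theorem \ref{nogo} shows that size $\hbar^2$ is impossible. The same change of variables gives estimates uniform in the size of a crystal and a classical process with the quantum work statistics.

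These statements are asymptotic at fixed positive temperature. They do not describe the ground state, exchange effects or quantum position distributions. The potential $V$ is not unique and need not share the symmetries of $U$. Uniformity in $N$ has been proved for the crystals (\ref{lattice}) but not for fluids, and Theorem \ref{work} requires a bound on the initial energy. We have not optimized the constants or tested the method numerically, so its efficiency for physical masses remains to be determined.

\end{document}
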